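\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ques}[theo]{Question}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\IA}{\mathrm{IA}(F_N,3)}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CV}{\overline{\mathrm{CV}}_N}
\newcommand{\PC}{\mathbb{P}\mathrm{Curr}(F_N)}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Aperiodicity properties of $\Out(F_N)$ at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_N$ be a free group of rank $N\geq 2$ and let $\IA$ be the kernel of the action of $\Out(F_N)$ on $H_1(F_N,\ZZ/3\ZZ)$. We prove that, for every $\phi\in\IA$, every $\phi$-periodic point of the compactified Outer space is fixed by $\phi$, and so is every $\phi$-periodic projective geodesic current. No assumption is made on $\phi$, on the tree or on the current. This is the analogue for $\Out(F_N)$ of the aperiodicity of level $3$ mapping classes on the Thurston boundary.

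As an application, the finite orbits of arbitrary subgroups of $\Out(F_N)$ in these two spaces have cardinality bounded in terms of $N$. We also show that no finite index subgroup is aperiodic on the space of all small trees, or on the boundary of $F_N$.
\end{abstract}

\section{Introduction}

Let $H$ be a group acting on a set $X$. We call the action \emph{aperiodic} if, for every $h\in H$, every $h$-periodic point of $X$ is fixed by $h$. The periodic orbits of a single element can often be removed by passing to a power, but such powers do not form a subgroup. An aperiodic subgroup of finite index is a stronger tool, since it removes the finite orbits of all subgroups at once.

The standard aperiodic subgroups are congruence subgroups. Minkowski's lemma implies that the level $3$ subgroup of $\GL_n(\ZZ)$ acts aperiodically on $\ZZ^n$. For a hyperbolic surface, Serre~\cite{Ser61} proved that the level $3$ mapping class group is torsion free, and Ivanov~\cite{Iva92} proved that it acts aperiodically on curves and subsurfaces. Together with the Nielsen--Thurston normal form, this gives aperiodicity on the Thurston boundary of Teichm\"uller space, which is where Ivanov's study of subgroups takes place.

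Let $F_N$ be a free group of rank $N\geq 2$ and let
\[\IA=\ker\big(\Out(F_N)\to \Aut(H_1(F_N,\ZZ/3\ZZ))\big).\]
Handel--Mosher~\cite{HM20} proved that $\IA$ acts aperiodically on conjugacy classes of elements and of free factors. The same is true for free splittings~\cite{HW20}, and $\IA$ has unique roots~\cite{Gue22}. Recently, Guerch~\cite{Gue26} extended the aperiodicity theorems to free products and toral relatively hyperbolic groups, and added a statement about periodic subgroups.

These aperiodicity theorems concern countable sets of combinatorial objects. The aim of this paper is to prove aperiodicity on the boundary. For a free group, the Thurston boundary has two counterparts. The first is the compactification $\CV$ of Culler--Vogtmann's Outer space~\cite{CV86}, whose points are the homothety classes of very small actions on $\RR$-trees. The second is the space $\PC$ of projective geodesic currents. We treat both.

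\begin{theo}[see Theorems~\ref{thm:isom} and~\ref{thm:exp}]\label{thm:trees}
Let $\phi\in\IA$. Every $\phi$-periodic point of $\CV$ is fixed by $\phi$.
\end{theo}

\begin{theo}[see Theorem~\ref{thm:curr}]\label{thm:currents}
Let $\phi\in\IA$. Every $\phi$-periodic point of $\PC$ is fixed by $\phi$.
\end{theo}

Free splittings are points of $\CV$, and conjugacy classes define points of $\PC$. The two theorems pass from these countable subsets to the whole of the two compact spaces. They have the following consequence for subgroups.

\begin{coro}\label{coro:orbits}
Let $H$ be any subgroup of $\Out(F_N)$ and let $X$ be $\CV$ or $\PC$.
\begin{enumerate}
\item Every finite $H$-orbit in $X$ has at most $|\GL_N(\ZZ/3\ZZ)|$ points.
\item If $H\subseteq\IA$, every finite index subgroup of $H$ has the same fixed points in $X$ as $H$. In particular, the commensurator of $H$ in $\Out(F_N)$ preserves the fixed set of $H$.
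\end{enumerate}
\end{coro}

The theorems cannot be pushed much further. They fail, for every finite index subgroup, if very small trees are replaced by small trees, or by points of $\partial F_N$ (Proposition~\ref{prop:sharp}).

Some special cases follow from known dynamics. When $\phi$ is fully irreducible, Theorem~\ref{thm:trees} is a consequence of the North--South dynamics of Levitt--Lustig~\cite{LL03}. Stabilisers of free actions were described by Kapovich--Lustig~\cite{KL11}, and stabilisers of arational trees by Guirardel--Horbez~\cite{GH22} and Horbez--Wade~\cite{HW20}, following Guirardel--Levitt. Projectively fixed currents were studied by Martin~\cite{Mar95} for fully irreducible automorphisms, by Lustig--Uyanik~\cite{LU19} for hyperbolic ones, and by B\'edaride--Hilion--Lustig~\cite{BHL20} for expanding train track maps. A general automorphism may have several laminations with the same stretch factor, polynomially growing strata and large fixed subgroups. Its fixed set in $\CV$ can then be large, and can contain trees with both simplicial and dense parts.

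We now sketch the proofs. Let $\psi=\phi^k$ and suppose that $\psi$ multiplies a tree $T$ by a factor $\lambda$.

Suppose first that $\lambda=1$. Then the suspension of $F_N$ by $\psi$ acts on $T$, and we must extend this action to the suspension by $\phi$. If $T$ is simplicial, each of its edges with nontrivial stabiliser can be recovered from a Dehn twist. This twist commutes with a power of $\phi$, hence with $\phi$ by uniqueness of roots. If arc stabilisers are trivial, we approximate the action \emph{of the suspension} by geometric actions. Each of these is covered by subtrees which are fixed pointwise by representatives of $\psi$. Coverings of this kind appear in the study of stabilisers of trees by Guirardel--Levitt and Guirardel--Horbez (see~\cite{GH22}). The main step is then to replace each subtree by a simplicial tree which remembers only its attaching points. The simplicial case provides $k$-th roots of the representatives, and these roots glue to an action on the original tree.

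Suppose now that $\lambda\neq 1$. An induction along the strata of a relative train track shows that $T$ is determined by one coefficient for each attracting lamination with stretch factor $\lambda$. The automorphism $\phi$ fixes each lamination, so it multiplies each coefficient by a positive scalar, whose $k$-th power is $\lambda$.

For currents with $\lambda\neq1$ the argument is dual. For $\lambda=1$ we prove a statement of independent interest: a current invariant under an arbitrary outer automorphism is carried by its periodic subgroups (Proposition~\ref{prop:carried}).

The results of this paper are proved for free groups only, and they use the combinatorial aperiodicity theorems as input. We leave open the corresponding question for the other groups considered in~\cite{Gue26}.

\begin{ques}
Let $G$ be a toral relatively hyperbolic group, or a free product satisfying the Standing Assumptions of~\cite{Gue26}. Does the aperiodic subgroup constructed there act aperiodically on the projective space of very small $G$-trees (relative to the factors in the second case)?
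\end{ques}

The paper is organised as follows. Section~\ref{sec:back} contains the background. Sections~\ref{sec:isom} and~\ref{sec:exp} deal with trees, for $\lambda=1$ and $\lambda\neq 1$ respectively. Section~\ref{sec:curr} deals with currents. In Section~\ref{sec:end}, we deduce Corollary~\ref{coro:orbits} and give the counterexamples.

\section{Background}\label{sec:back}

We write $F=F_N$ and we identify $F$ with its group of inner automorphisms.

\subsection{The congruence subgroup and suspensions}

\begin{theo}\label{thm:known}
The group $\IA$ is torsion free \cite[Corollary~5.7.6]{BFH00}. Let $\phi\in\IA$.
\begin{enumerate}
\item \cite[Theorem~II.4.1]{HM20}, \cite[Corollary~4.10]{Gue26} Every $\phi$-periodic conjugacy class is fixed by $\phi$. If $\Phi$ represents $\phi$, every $\Phi$-periodic element is fixed by $\Phi$.
\item \cite[Theorem~4.1]{Gue26} A finitely generated subgroup which is fixed elementwise by a representative of a positive power of $\phi$ is fixed elementwise by a representative of $\phi$.
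\item \cite[Lemma~2.6]{HW20}, \cite[Theorem~5.2]{Gue26} Every $\phi$-periodic free splitting is fixed by $\phi$.
\item \cite[Lemma~II.4.2]{HM20}, \cite[Proposition~5.15]{Gue26} Every attracting lamination of a positive power of $\phi$ is fixed by $\phi$.
\item \cite[Theorem~1.1]{Gue22} If $\phi'\in\IA$ and $\phi'^k=\phi^k$ for some $k\geq1$, then $\phi'=\phi$.
\end{enumerate}
\end{theo}

In Sections~\ref{sec:isom} to~\ref{sec:curr}, unless otherwise stated, $\phi$ is a nontrivial element of $\IA$ and $\psi=\phi^k$ with $k\geq 1$. Our hypotheses will always allow us to replace $k$ by a multiple.

The \emph{suspension} $\Gamma_\phi\simeq F\rtimes\ZZ$ is the preimage of $\langle\phi\rangle$ in $\Aut(F)$. It is finitely presented. An element $t\in\Gamma_\phi$ has \emph{degree} $m$ if it represents $\phi^m$. The group $\Gamma_\psi$ consists of the elements whose degree is a multiple of $k$. The fixed subgroup $\Fix(t)$ is the centraliser of $t$ in $F$. It is root-closed, and it is finitely generated~\cite{BH92}.

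\begin{lem}[see also \cite{Gue22}]\label{lem:roots}
Let $s,t\in\Gamma_\phi$ and let $m\geq1$. Then $\Fix(t^m)=\Fix(t)$, and $s^m=t^m$ implies $s=t$.
\end{lem}

\begin{proof}
The first assertion is Theorem~\ref{thm:known}(1). If $s^m=t^m$, then $s=gt$ with $g\in F$, and $t^m$ commutes with $g$. Hence $t$ commutes with $g$, so that $g^m=1$ and $g=1$.
\end{proof}

\subsection{Very small trees and transverse coverings}

Arcs are nondegenerate, and stabilisers of arcs are pointwise stabilisers. A nontrivial minimal action of $F$ on an $\RR$-tree $T$ is \emph{small} if arc stabilisers are cyclic. It is \emph{very small} if, in addition, nontrivial arc stabilisers are maximal cyclic and tripod stabilisers are trivial. The space $\CV$ consists of the homothety classes of very small trees (see~\cite{CL95,Hor17}).

A small tree is determined by its length function $\ell_T$, and its only $F$-equivariant isometry is the identity~\cite{CM87}. The tree $T\phi$ has length function $\ell_T\circ\Phi$, where $\Phi$ represents $\phi$. Thus $T\phi=T$ if and only if the action of $F$ extends to an isometric action of $\Gamma_\phi$, and the extension is then unique.

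\begin{theo}\label{thm:vs}
Let $T$ be a very small tree.
\begin{enumerate}
\item \cite{Lev94} The tree $T$ is canonically a graph of actions with dense orbits joined by simplicial edges. Collapsing the former gives a simplicial tree $T^s$ whose edge stabilisers are trivial or maximal cyclic. Collapsing the latter gives a tree $T^d$ with trivial arc stabilisers. Each of them is minimal or a point, and $\ell_T=\ell_{T^s}+\ell_{T^d}$.
\item \cite{GL95} If arc stabilisers are trivial, there are finitely many $F$-orbits of directions at branch points of $T$.
\item \cite[Lemma~3.1]{BFH97} Let $G$ be a marked graph and let $\pi\colon\widetilde G\to T$ be equivariant and linear on edges. There is a constant $C$ such that, for all $x,y\in\widetilde G$, the set $\pi([x,y])$ lies in the $C$-neighbourhood of $[\pi(x),\pi(y)]$.
\end{enumerate}
\end{theo}

We follow the terminology of Guirardel~\cite{Gui08}. A \emph{transverse covering} of $T$ is an invariant family of nondegenerate closed subtrees, any two of which share at most one point, and such that every arc is covered by finitely many of them. An \emph{attaching point} is a point lying in at least two members. The \emph{skeleton} is the bipartite simplicial tree which joins each member to its attaching points. If a finitely generated group acts minimally on $T$, it acts minimally and cocompactly on the skeleton.

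A nondegenerate subtree $Z$ is \emph{indecomposable} if, for any arcs $I,J\subseteq Z$, there are translates $\gamma_1I,\dots,\gamma_nI$ which cover $J$ and such that each $\gamma_iI\cap\gamma_{i+1}I$ is an arc. If such a $Z$ belongs to a transverse covering, the $\gamma_i$ can be taken in its stabiliser.

\begin{theo}[{\cite{LP97}, \cite[Theorem~1.20, Proposition~1.25]{Gui08}}]\label{thm:approx}
Let $\Gamma$ be a finitely presented group acting nontrivially and minimally on an $\RR$-tree $T$. There is a sequence of $\Gamma$-trees $T_n$ with $\ell_{T_n}\to\ell_T$ such that:
\begin{enumerate}
\item every element which fixes an arc of $T_n$ fixes an arc of $T$;
\item $T_n$ has a transverse covering by indecomposable subtrees and arcs.
\end{enumerate}
\end{theo}

The next statement is the relative form of a theorem of Rips and Sela.

\begin{theo}[{\cite[Theorem~5.1]{Gui08}}]\label{thm:rips}
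Let $K$ be a finitely generated torsion free group acting nontrivially and minimally on an $\RR$-tree with trivial arc stabilisers. Suppose that $K$ has no free splitting relative to a given finite family of elliptic subgroups. Then the tree has a transverse covering each of whose members is simplicial, or is a line on which its stabiliser acts with dense orbits, or is dual to an arational measured foliation on a compact surface. In the last case, the stabiliser of the member is the surface group, and its point stabilisers are trivial or cyclic.
\end{theo}

\subsection{Currents}

A \emph{line} is a pair of distinct points of $\partial F$, and $\partial^2F$ is the space of lines. A \emph{current} is an $F$-invariant, flip-invariant Radon measure on $\partial^2F$. The group $\Out(F)$ acts continuously on currents by push-forward, and $\PC$ is the space of nonzero currents up to scale. We refer to~\cite{Kap06}.

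Let $G$ be a marked graph. Paths in $G$ are reduced edge paths, and $|\alpha|$ is the number of edges of $\alpha$. Let $\mu(\alpha)$ be the measure of the set of lines of $\widetilde G$ which contain a given lift of $\alpha$. These numbers determine $\mu$ and depend continuously on it. Let $|\mu|$ be the sum of $\mu(E)$ over the unoriented edges of $G$. A circuit $\gamma$ defines a current $\eta_\gamma$, for which $\eta_\gamma(\alpha)$ is the number of occurrences of $\alpha^{\pm1}$ in $\gamma$. We will use the following two standard facts.
\begin{itemize}
\item Positive combinations of the currents $\eta_\gamma$, with $\gamma$ in a subgraph $G'$, are dense among the currents carried by $G'$. Hence a linear inequality between finitely many numbers $(\psi^n\mu)(\alpha)$ holds for all such currents as soon as it holds for circuits.
\item By Poincar\'e recurrence, almost every line which crosses an edge crosses it infinitely often in both directions.
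\end{itemize}

\subsection{Relative train track maps and attracting laminations}\label{sec:ct}

Let $\psi\in\Out(F)$. After passing to a power, both $\psi$ and $\psi^{-1}$ are rotationless, and each is represented by a CT, a relative train track map in the sense of Feighn--Handel~\cite[Theorem~4.28]{FH11}. Let $f\colon G\to G$ be a CT for $\psi$, with filtration $(G_r)$ and strata $H_r$. We write $f_\#(\sigma)$ for the tightened image of $\sigma$. A line has \emph{height} $r$ if it lies in $G_r$ and crosses $H_r$. The map $f_\#$ permutes the lines of each height. There are three kinds of strata (see~\cite{BH92,BFH00,FH11}).

If $H_r$ is a \emph{zero stratum}, then $f(H_r)\subseteq G_{r-1}$ and no line has height $r$.

If $H_r$ is \emph{NEG}, it is a single edge $E$, and $f(E)=Eu$ for a possibly trivial path $u\subseteq G_{r-1}$.

If $H_r$ is \emph{EG}, let $m(E,E')$ be the number of times $f(E)$ crosses $E'^{\pm1}$, for $E,E'\subseteq H_r$. The matrix $M_r=(m(E,E'))$ is primitive, with Perron--Frobenius eigenvalue $\lambda_r>1$. A path in $G_r$ is \emph{$r$-legal} if it has no illegal turn in $H_r$. Write such a path as a concatenation of edges of $H_r$ and maximal subpaths in $G_{r-1}$. By~\cite[Lemma~5.8]{BH92}, the $f^n_\#$-images of these subpaths concatenate without cancellation to an $r$-legal path. In particular, $f_\#$ does not increase the number of illegal turns in $H_r$ of a path or circuit in $G_r$.

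A \emph{tile} is a path $f_\#^n(E)$, with $E$ an oriented edge of the EG stratum $H_r$. The \emph{attracting lamination} $\Lambda_r$ is the set of lines all of whose finite subpaths occur in tiles. Every tile occurs in a leaf of $\Lambda_r$. A leaf which crosses $H_r$ infinitely often contains every tile up to orientation, so it is \emph{dense}, meaning that its orbit is dense in $\Lambda_r$ \cite[Section~3.1]{BFH00}. Dense leaves have height $r$.

A line is \emph{weakly attracted} to $\Lambda_r$ if every tile occurs, up to orientation, in all its sufficiently high iterates. The lamination $\Lambda_r$ is paired with an attracting lamination $\Lambda_r^-$ of $\psi^{-1}$.

\begin{theo}[{\cite[Theorem~H, Lemma~III.1.5]{HM20}}]\label{thm:wat}
Let $H_r$ be an EG stratum. Consider a line of height $r$ which is neither weakly attracted to $\Lambda_r$ under $\psi$, nor weakly attracted to $\Lambda_r^-$ under $\psi^{-1}$. Then there is an indivisible Nielsen path $\rho$ of height $r$, and the line is in a unique way a concatenation of edges of $G_{r-1}$ and of copies of $\rho^{\pm1}$. The path $\rho$ is unique up to orientation, and it begins and ends with edges of $H_r$.
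\end{theo}

Finally, we use the bounded cancellation lemma~\cite{Coo87}. For every homotopy equivalence $h$ of $G$ there is a constant $C(h)$ such that, whenever $\alpha\beta$ is reduced, at most $C(h)$ edges cancel between $h_\#(\alpha)$ and $h_\#(\beta)$.

\section{Trees fixed isometrically}\label{sec:isom}

In this section, we prove the following theorem.

\begin{theo}\label{thm:isom}
Let $T$ be a very small tree such that $T\psi=T$. Then $T\phi=T$.
\end{theo}

We first treat simplicial trees, and then use them to treat trees with trivial arc stabilisers.

\subsection{Simplicial trees}

\begin{prop}\label{prop:simp}
Let $S$ be a nontrivial minimal simplicial metric $F$-tree whose edge stabilisers are trivial or maximal cyclic. Suppose that $S\psi=S$. Then $\Gamma_\phi$ acts on $S$, and the following hold for every edge $e$.
\begin{enumerate}
\item Some element of degree $1$ fixes $e$ pointwise.
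\item If $t\in\Gamma_\phi$ has a nonzero power which fixes $e$ pointwise, then $t$ fixes $e$ pointwise.
\end{enumerate}
\end{prop}

\begin{proof}
We erase the vertices of valence $2$. This creates no inversion by $F$, because edge stabilisers are root-closed. Up to replacing $k$ by a multiple, $\Gamma_\psi$ acts trivially on the quotient graph of $S$ by $F$. For an edge $e$, let $S_e$ be the tree obtained by collapsing all edges outside the orbit of $e$ and giving length $1$ to the others.

\medskip
\noindent\textbf{Claim.} We have $S_e\phi=S_e$.

\medskip
If the stabiliser $F_e$ is trivial, this is Theorem~\ref{thm:known}(3). Suppose that $F_e=\langle a\rangle$. Orient $e$, let $v$ be its origin in $S_e$, and attach to each edge $he$ the element $hah^{-1}$. For $g\in F$, let $a_1,\dots,a_r$ be the elements attached to the successive edges of $[v,gv]$, each one inverted if the edge is crossed backwards. The Dehn twist $\tau$ about $e$ satisfies
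\begin{equation}\label{eq:twist}
\tau^n(g)=a_1^n\cdots a_r^n\,g .
\end{equation}
Changing the base vertex only changes $\tau$ by an inner automorphism.

Let $\Psi$ be a representative of $\psi$ which fixes $e$. It preserves $\langle a\rangle$, so it fixes $a$ by Theorem~\ref{thm:known}(1). By Equation~\eqref{eq:twist}, it commutes with $\tau$. Thus $\phi$ and $[\tau]\phi[\tau]^{-1}$ are two elements of $\IA$ with the same $k$-th power. By Theorem~\ref{thm:known}(5), $\phi$ commutes with $[\tau]$.

We now recover $S_e$ from $\tau$, as in Cohen--Lustig~\cite{CL95}. Since $\langle a\rangle$ is malnormal, the elements attached to distinct edges do not commute. Let $\|\cdot\|$ be the cyclic word length in any basis of $F$. Axes of noncommuting elements have bounded overlap in the Cayley tree. Hence Equation~\eqref{eq:twist}, applied with a base vertex minimising the displacement of $g$, gives
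\[\|\tau^n(g)\|=n\,\|a\|\,\ell_{S_e}(g)+O(1).\]
Let $\Phi$ represent $\phi$. The function $\|\Phi(\cdot)\|$ is also a cyclic word length, and $\Phi\tau^n(g)$ is conjugate to $\tau^n\Phi(g)$. Therefore $\|\Phi(a)\|\,\ell_{S_e}(g)=\|a\|\,\ell_{S_e}(\Phi(g))$. As $\Phi(a)$ is conjugate to $a$ by Theorem~\ref{thm:known}(1), the claim follows.

\medskip
The length function of $S$ is a positive combination of the functions $\ell_{S_e}$. So $\phi$ fixes $S$, whatever lengths are given to the orbits of edges. Choosing distinct lengths, we see that $\Gamma_\phi$ preserves each $F$-orbit of unoriented edges.

To prove Assertion~(1), it remains to exclude that an element of degree $1$ reverses $e$. If $S_e$ is an HNN extension, $\phi$ would act by $-1$ on an infinite cyclic quotient of $F$, which is impossible in $\IA$. If $S_e$ is an amalgam $A*_{F_e}B$, then $\phi$ would exchange the conjugacy classes of $A$ and $B$. These groups would then have the same image in $H_1(F,\ZZ/3\ZZ)$. But the quotient of $H_1(F,\ZZ/3\ZZ)$ by the image of $B$ is the quotient of $H_1(A,\ZZ/3\ZZ)$ by the image of $F_e$. It is nonzero, because $A\neq F_e$ and $F_e$ is trivial or maximal cyclic, so that $A$ has larger rank than $F_e$.

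We finally prove Assertion~(2). Let $s$ be an element of degree $1$ which fixes $e$, let $d$ be the degree of $t$, and suppose that $t^m$ fixes $e$. If $F_e$ is trivial, then $t^m=s^{dm}$, so $t=s^d$ by Lemma~\ref{lem:roots}. If $F_e=\langle a\rangle$, then $t^{2m}$ and $s^2$ fix $a$, and therefore so do $t$ and $s$. Hence $ts^{-d}$ is an element of $F$ which commutes with $a$, so it belongs to $F_e$.
\end{proof}

\subsection{Trees with trivial arc stabilisers}

The first lemma replaces an $\RR$-tree with marked points by a simplicial tree. It is not an approximation: only the marked points and their stabilisers are kept.

\begin{lem}\label{lem:marked}
Let $K$ be a finitely generated free group acting on an $\RR$-tree $Y$ with trivial arc stabilisers. Let $P\subseteq Y$ be a finite union of orbits. There exist a simplicial $K$-tree $S$, whose edge stabilisers are trivial or maximal cyclic in $K$, and an equivariant injection of $P$ into the vertex set of $S$. If $K$ is abelian, the edge stabilisers can be taken trivial.
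\end{lem}

\begin{proof}
An orbit of points with trivial stabiliser can be added at the end, by attaching a free orbit of edges to the tree. So assume that $K_p\neq\{1\}$ for every $p\in P$. Then $p$ is the only point of $Y$ fixed by any given nontrivial element of $K_p$.

Consider a Grushko splitting of $K$ relative to the groups $K_p$. Each $K_p$ lies in a unique vertex group. By blowing up the vertices, we are reduced to the case where $K$ has no free splitting relative to the groups $K_p$, and where $P\neq\varnothing$.

If $K$ fixes a point of $Y$, then $P$ is this point and we take $S=P$. This always happens when $K$ is cyclic, which gives the last assertion.

Otherwise, $P$ lies in the minimal subtree of $Y$, to which we apply Theorem~\ref{thm:rips}. A simplicial member would give a relative free splitting, and a line with dense orbits would give a subgroup $\ZZ^2$. So every member is dual to a foliation on a surface. Let $S$ be the bipartite tree which joins each member $Z$ to the points of $Z$ that are attaching points or belong to $P$. Its edge stabilisers are trivial or cyclic, and $P$ embeds in its vertex set.

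Suppose that an edge $(Z,p)$ has nontrivial stabiliser $\langle c\rangle$, and let $\langle a\rangle$ be the maximal cyclic subgroup containing $c$. Then $a$ is elliptic, so it fixes $p$. We fold the edge with its translates by $\langle a\rangle$. In the graph of groups, this replaces $\langle c\rangle$ by $\langle a\rangle$ and the vertex group $K_Z$ by $K_Z*_{\langle c\rangle}\langle a\rangle$. The other groups do not change, so $P$ still embeds. Doing this for each of the finitely many orbits of edges concludes the proof.
\end{proof}

\begin{lem}\label{lem:cover}
Let $T$ be a nontrivial minimal $F$-tree with trivial arc stabilisers and with $T\psi=T$. Suppose that the $\Gamma_\psi$-tree $T$ has a transverse covering $\mathcal Z$ by indecomposable subtrees and bounded segments. Up to replacing $k$ by a multiple, there is a $\Gamma_\psi$-invariant transverse covering $\mathcal Y$ of $T$ with the following property. Every $Y\in\mathcal Y$ is fixed pointwise by a unique element $t_Y$ of degree $k$, and the stabiliser of $Y$ in $F$ is $\Fix(t_Y)$.
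\end{lem}

\begin{proof}
Since $F$ acts with trivial arc stabilisers, we have:
\begin{equation}\label{eq:arc}
\text{two elements of $\Gamma_\psi$ of the same degree which fix a common arc are equal.}
\end{equation}

\noindent\textit{Step 1.} Every $Z\in\mathcal Z$ is fixed pointwise by an element of nonzero degree.

\smallskip
There are finitely many $F$-orbits in $\mathcal Z$, so $Z$ is preserved by an element of nonzero degree. If $Z$ is a bounded segment, the square of this element fixes it pointwise.

Suppose that $Z$ is indecomposable. Then $Z$ contains a branch point of $T$. Indeed, if $Z=T$ this holds because $T$ is not a line. Otherwise $Z$ contains an attaching point. By indecomposability this point is interior to an arc of $Z$, so it is a branch point.

By Theorem~\ref{thm:vs}(2), some element $t$ of nonzero degree fixes this branch point and a direction pointing into $Z$. So $t$ fixes an arc $I\subseteq Z$. Let $J\subseteq Z$ be an arc containing $I$, and cover it by a chain $\gamma_1I,\dots,\gamma_nI$ as in the definition of indecomposability. The element $\gamma_it\gamma_i^{-1}$ fixes $\gamma_iI$. By~\eqref{eq:arc} all these elements are equal, and they are equal to $t$ since some $\gamma_iI$ meets $I$ in an arc. Hence $t$ fixes $J$. Every point of $Z$ lies in an arc of $Z$ overlapping $I$, so the same argument shows that $t$ fixes $Z$.

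\medskip
\noindent\textit{Step 2.} Construction of $\mathcal Y$.

\smallskip
For $t\in\Gamma_\psi$ of nonzero degree, let $Y_t$ be the subtree of points fixed by a positive power of $t$. Let $\mathcal Y$ be the family of nondegenerate subtrees $Y_t$. If $Y_t$ and $Y_{t'}$ share an arc, then $t$ and $t'$ have a common nonzero power by~\eqref{eq:arc}, so $Y_t=Y_{t'}$. By Step~1, each member of $\mathcal Z$ lies in a member of $\mathcal Y$, and each member of $\mathcal Y$ is a union of members of $\mathcal Z$. As every arc is covered by finitely many members of $\mathcal Z$, the members of $\mathcal Y$ are closed and form a transverse covering.

An element $g\in F$ preserves $Y_t\in\mathcal Y$ if and only if $gtg^{-1}$ and $t$ have a common power. By Lemma~\ref{lem:roots}, this means that $g\in\Fix(t)$. It follows that $Y_t$ is a union of finitely many $\Fix(t)$-orbits of members of $\mathcal Z$. Since $\Fix(t)$ commutes with $t$, a single power of $t$ fixes $Y_t$ pointwise. There are finitely many $F$-orbits in $\mathcal Y$, so we may choose these powers with a common degree, and we replace $k$ by this degree. Uniqueness follows from~\eqref{eq:arc}.
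\end{proof}

\begin{prop}\label{prop:dense}
Let $T$ be as in Lemma~\ref{lem:cover}. Then $T\phi=T$.
\end{prop}

\begin{proof}
Let $\mathcal Y$ be given by Lemma~\ref{lem:cover}. It has more than one member, since no nontrivial automorphism commutes with $F$. Let $P$ be the set of attaching points. For $Y\in\mathcal Y$, let $K_Y=\Fix(t_Y)$ and $P_Y=P\cap Y$. The group $K_Y$ is finitely generated, and the stabiliser of $Y$ in $\Gamma_\psi$ is $K_Y\times\langle t_Y\rangle$. Since $F$ acts minimally and cocompactly on the skeleton, $P_Y$ has at least two points and finitely many $K_Y$-orbits.

\medskip
\noindent\textit{Step 1.} An auxiliary simplicial tree.

\smallskip
For one $Y$ in each orbit, let $S_Y$ be the convex hull of $P_Y$ in the tree given by Lemma~\ref{lem:marked}. We let $t_Y$ act trivially on $S_Y$. We define $S_Y$ for the other members by equivariance, and we glue the trees $S_Y$ along $P$, following the skeleton. This gives a simplicial $\Gamma_\psi$-tree $S$ in which $P$ embeds equivariantly.

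The action of $F$ on $S$ is minimal. Indeed, by minimality of the skeleton, every point of $P$ lies on the axis of an element of $F$, and $S$ is the convex hull of $P$. The stabiliser in $F$ of an edge of $S_Y$ is trivial or maximal cyclic in $K_Y$. As $K_Y$ is root-closed, it is trivial or maximal cyclic in $F$. By Proposition~\ref{prop:simp}, the action of $\Gamma_\psi$ on $S$ extends to $\Gamma_\phi$.

\medskip
\noindent\textit{Step 2.} Every $t_Y$ has a $k$-th root $s_Y$ in $\Gamma_\phi$, and $s_Y$ fixes $S_Y$ pointwise.

\smallskip
Suppose that $K_Y$ is nonabelian. By Theorem~\ref{thm:known}(2), some $s_Y$ of degree $1$ fixes $K_Y$ elementwise. Then $s_Y^kt_Y^{-1}$ is an element of $F$ which centralises $K_Y$, so it is trivial.

Suppose that $K_Y$ is abelian. Then $S_Y$ has an edge with trivial stabiliser in $F$. By Proposition~\ref{prop:simp}(1), some $s_Y$ of degree $1$ fixes this edge, and again $s_Y^k=t_Y$.

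In both cases, $s_Y$ fixes every edge of $S_Y$ by Proposition~\ref{prop:simp}(2). Moreover, by Lemma~\ref{lem:roots}, we have $s_{gY}=gs_Yg^{-1}$ for every $g\in F$.

\medskip
\noindent\textit{Step 3.} The action of $\Gamma_\phi$ on $T$.

\smallskip
Let $\gamma\in\Gamma_\phi$ have degree $m$ and let $Y\in\mathcal Y$. Write $\gamma=g\,s_Y^m$ with $g\in F$, and set
\[\gamma\cdot y=gy\qquad\text{for every }y\in Y.\]
If $p\in P_Y$, then $gp$ is the image of $p$ by $\gamma$ in the tree $S$, by Step~2. So it does not depend on the member $Y$ which contains $p$, and $\gamma$ defines a map $T\to T$.

Let $\gamma'\in\Gamma_\phi$ have degree $m'$, and write $\gamma'=g's_{gY}^{m'}$. Then $\gamma'\gamma=g'g\,s_Y^{m'+m}$, so we have defined an action of $\Gamma_\phi$. It extends the action of $F$. Each $\gamma$ is isometric on each member of $\mathcal Y$, and arcs are covered by finitely many members. Hence $\gamma$ and $\gamma^{-1}$ are $1$-Lipschitz, and the action is isometric. Thus $T\phi=T$.
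\end{proof}

\subsection{Proof of Theorem~\ref{thm:isom}}

The trees $T^s$ and $T^d$ of Theorem~\ref{thm:vs}(1) are canonical, so they are fixed by $\psi$. By Proposition~\ref{prop:simp}, the function $\ell_{T^s}$ is $\phi$-invariant.

If $T^d$ is not a point, we apply Theorem~\ref{thm:approx} to the action of $\Gamma_\psi$ on $T^d$. The group $F$ acts on $T_n$ with trivial arc stabilisers, and it acts nontrivially for large $n$. Its minimal subtree is $\Gamma_\psi$-invariant, since $F$ is normal. An indecomposable subtree which meets this subtree in an arc is contained in it. So the minimal subtree inherits a transverse covering as in Lemma~\ref{lem:cover}. By Proposition~\ref{prop:dense}, the restriction of $\ell_{T_n}$ to $F$ is $\phi$-invariant. Passing to the limit, so is $\ell_{T^d}$, and hence so is $\ell_T$. \qed

\section{Expanded trees}\label{sec:exp}

In this section, we complete the proof of Theorem~\ref{thm:trees}.

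\begin{theo}\label{thm:exp}
Let $T$ be a very small tree such that $T\psi=\lambda T$ with $\lambda\neq1$. Then $T\phi=\lambda^{1/k}T$.
\end{theo}

Replacing $\phi$ by its inverse if necessary, we assume that $\lambda>1$. Up to replacing $k$ by a multiple, $\psi$ is represented by a CT $f\colon G\to G$. Let $h\colon G\to G$ represent $\phi$ and send vertices to vertices. For $i\in\ZZ/k\ZZ$, let
\[T_i=\lambda^{-i/k}\,T\phi^i.\]
We have $T_i\psi=\lambda T_i$, and our aim is to show that $T_i$ does not depend on $i$.

Choose equivariant maps $\pi_i\colon\widetilde G\to T_i$ which are linear on edges. For a finite path $\sigma$ in $G$, let $d_i(\sigma)$ be the distance between the $\pi_i$-images of the endpoints of a lift of $\sigma$. In Lemmas~\ref{lem:L} and~\ref{lem:EG}, the terms $O(1)$ are bounded independently of the paths.

\begin{lem}\label{lem:L}
The limit $L_i(\sigma)=\lim_n\lambda^{-n}d_i(f^n_\#\sigma)\geq0$ exists, and the following hold.
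\begin{enumerate}
\item $L_i(f_\#\sigma)=\lambda L_i(\sigma)$ and $L_i(h_\#\sigma)=\lambda^{1/k}L_{i+1}(\sigma)+O(1)$.
\item If $\sigma\sigma'$ is reduced, then $L_i(\sigma\sigma')=L_i(\sigma)+L_i(\sigma')+O(1)$. There is no error term if $f_\#^n(\sigma)f_\#^n(\sigma')$ is reduced for every $n$.
\item If $g\in F$ is represented by the cyclically reduced loop $\sigma$, then $\ell_{T_i}(g)=\lim_m L_i(\sigma^m)/m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\widetilde h$ be a lift of $h$, corresponding to an automorphism $\Phi$. Since $T_i\phi=\lambda^{1/k}T_{i+1}$, there is a homothety $H\colon T_{i+1}\to T_i$ of ratio $\lambda^{1/k}$ with $H(gx)=\Phi(g)H(x)$. The maps $\pi_i\widetilde h$ and $H\pi_{i+1}$ have the same equivariance and $G$ is compact, so they are at bounded distance. Hence
\[d_i(h_\#\sigma)=\lambda^{1/k}d_{i+1}(\sigma)+O(1),\qquad\text{and similarly}\qquad d_i(f_\#\sigma)=\lambda d_i(\sigma)+O(1).\]
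As $\lambda>1$, the second estimate shows that the limit exists and that $L_i=d_i+O(1)$. This gives Assertions~(1) and~(3).

By Theorem~\ref{thm:vs}(3), we have $d_i(\sigma\sigma')=d_i(\sigma)+d_i(\sigma')+O(1)$. This gives the first part of Assertion~(2). Applying it to the $n$-th iterates and dividing by $\lambda^n$ gives the second part.
\end{proof}

\begin{lem}\label{lem:EG}
Let $H_r$ be an EG stratum. Suppose that $L_i(\sigma)$ is independent of $i$ for every path $\sigma\subseteq G_{r-1}$. Then $L_i(E)$ is independent of $i$ for every edge $E$ of $H_r$.
\end{lem}

\begin{proof}
Let $x_i$ be the vector $(L_i(E))_{E\subseteq H_r}$. Each $f(E)$ is $r$-legal, so Lemma~\ref{lem:L} gives
\[\lambda x_i=M_rx_i+b.\]
Here $b\geq0$ collects the contributions of the maximal subpaths in $G_{r-1}$, and it is independent of $i$. Let $u$ and $v$ be positive left and right eigenvectors of $M_r$. Then $(\lambda-\lambda_r)\,u\cdot x_i=u\cdot b\geq0$.

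If $\lambda<\lambda_r$, this forces $x_i=0$. If $\lambda>\lambda_r$, then $x_i=(\lambda-M_r)^{-1}b$. In both cases we are done. So assume that $\lambda=\lambda_r$. Then $b=0$ and $x_i=c_iv$ for some $c_i\geq0$.

For a path $\sigma$, let $|\sigma|_r$ be the sum of $v(E)$ over its edges in $H_r$.

\medskip
\noindent\textbf{Claim.} If $\sigma$ is a subpath of a tile, then $L_i(\sigma)=c_i|\sigma|_r+O(1)$.

\medskip
A tile $\theta=f^n_\#(E)$ satisfies $L_i(\theta)=\lambda^nc_iv(E)=c_i|\theta|_r$. Moreover, $L_i$ is additive on its decomposition into edges of $H_r$ and maximal subpaths in $G_{r-1}$. The edges of $H_r$ already account for $c_i|\theta|_r$, so $L_i$ vanishes on each of these maximal subpaths. By Lemma~\ref{lem:L}(2), it is uniformly bounded on their subpaths. Finally, $\sigma$ is a union of consecutive terms of the decomposition and of at most two such subpaths. This proves the claim.

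\medskip
Let $\sigma_n=f^n_\#(E)$. It occurs in a leaf of $\Lambda_r$. By Theorem~\ref{thm:known}(4), the image of this leaf by $h_\#$ is again a leaf of $\Lambda_r$. By bounded cancellation, removing initial and terminal segments of bounded length from $h_\#(\sigma_n)$ leaves a subpath $\sigma'_n$ of a tile. The claim and Lemma~\ref{lem:L}(1) give, for every $i$,
\[c_i\,|\sigma'_n|_r=\lambda^{1/k}c_{i+1}\,|\sigma_n|_r+O(1).\]
If all the $c_i$ vanish, we are done. Otherwise, since $|\sigma_n|_r\to\infty$, the ratio $|\sigma_n'|_r/|\sigma_n|_r$ has a finite limit. So there is $\kappa\geq0$ with $c_{i+1}=\kappa c_i$ for every $i\in\ZZ/k\ZZ$. Then $\kappa^k=1$, so $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
By Lemma~\ref{lem:L}(3), it suffices to prove that $L_i(\sigma)$ is independent of $i$ for every path $\sigma$. We argue by induction on the least $r$ such that $\sigma\subseteq G_r$.

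If $H_r$ is a zero stratum, then $f_\#(\sigma)\subseteq G_{r-1}$ and we use Lemma~\ref{lem:L}(1).

If $H_r$ is NEG, the path $f^n_\#(\sigma)$ crosses $H_r$ a number of times which is bounded independently of $n$. By Lemma~\ref{lem:L} and the inductive hypothesis, the sequence $\lambda^n(L_i(\sigma)-L_j(\sigma))$ is bounded. Hence $L_i(\sigma)=L_j(\sigma)$.

If $H_r$ is EG, then $L_i$ is independent of $i$ on $r$-legal paths, by Lemma~\ref{lem:EG} and additivity. The path $f^n_\#(\sigma)$ is a concatenation of a bounded number of $r$-legal paths, and we conclude as in the previous case.
\end{proof}

\section{Periodic currents}\label{sec:curr}

The aim of this section is to prove the following form of Theorem~\ref{thm:currents}.

\begin{theo}\label{thm:curr}
Let $\mu$ be a current such that $\psi\mu=\lambda\mu$ with $\lambda>0$. Then $\phi\mu=\lambda^{1/k}\mu$.
\end{theo}

We may assume that $\lambda\geq1$. We pass to a power of $\psi$ and choose a CT $f\colon G\to G$ as in Section~\ref{sec:ct}. Let $\mu_r$ be the restriction of $\mu$ to the set of lines of height $r$. Then $\mu=\sum_r\mu_r$ and $\psi\mu_r=\lambda\mu_r$. The next two subsections do not use the hypothesis that $\psi\in\IA$.

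\subsection{Expanded currents}

The following lemma is in the spirit of the correspondence between currents and eigenvectors in~\cite{BHL20,LU19}.

\begin{lem}\label{lem:eigen}
Let $\lambda>1$. Let $\nu\neq0$ be a current which is concentrated on lines of height $r$ and satisfies $\psi\nu=\lambda\nu$. Then $H_r$ is an EG stratum, and $\nu$ is concentrated on the dense leaves of $\Lambda_r$. Moreover, these hypotheses determine $\nu$ up to scale.
\end{lem}

\begin{proof}
If $H_r$ is an NEG edge $E$, then $(\psi\nu)(E)\leq\nu(E)$, since this holds for circuits in $G_r$. This is impossible as $\nu(E)>0$. So $H_r$ is EG.

Let $\iota(\nu)$ be the sum of $\nu(\alpha)$ over the two-edge paths $\alpha$ which take an illegal turn in $H_r$. In the same way, we have $\iota(\psi\nu)\leq\iota(\nu)$, and therefore $\iota(\nu)=0$.

Let $\alpha$ be a path which crosses $H_r$, and let $N_n(\alpha,E)$ be the number of occurrences of $\alpha^{\pm1}$ in $f^n_\#(E)$. Let $\gamma$ be a circuit in $G_r$, and cut it at its illegal turns in $H_r$. The $f_\#^n$-images of the resulting $r$-legal paths are concatenations of tiles and of paths in $G_{r-1}$, with at most $|\gamma|$ junctions in total. An occurrence of $\alpha^{\pm1}$ lies in one of these tiles or straddles a junction. By bounded cancellation, tightening at the cuts removes a total length of at most $2C(f^n)$ per cut. Hence there is a constant $C_{n,\alpha}$ such that
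\[\Big|(\psi^n\eta_\gamma)(\alpha)-\sum_{E\subseteq H_r}\eta_\gamma(E)N_n(\alpha,E)\Big|\leq(|\alpha|-1)\,|\eta_\gamma|+C_{n,\alpha}\,\iota(\eta_\gamma).\]
By density, and since $\iota(\nu)=0$, we obtain
\begin{equation}\label{eq:freq}
\Big|\lambda^n\nu(\alpha)-\sum_{E\subseteq H_r}\nu(E)N_n(\alpha,E)\Big|\leq(|\alpha|-1)\,|\nu|.
\end{equation}

Taking $n=1$ and $|\alpha|=1$, we see that $(\nu(E))_E$ is a nonzero, nonnegative left eigenvector of $M_r$. So it is unique up to scale. Dividing Equation~\eqref{eq:freq} by $\lambda^n$ and letting $n\to\infty$, we see that this vector determines $\nu(\alpha)$ for every path $\alpha$ which crosses $H_r$. These numbers determine $\nu$, because almost every line crosses $H_r$.

Equation~\eqref{eq:freq} also shows that $\nu(\alpha)=0$ if $\alpha$ occurs in no tile. So almost every line is a leaf of $\Lambda_r$. By recurrence it crosses $H_r$ infinitely often, so it is dense.
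\end{proof}

\subsection{Invariant currents}

\begin{prop}\label{prop:carried}
Let $\psi\in\Out(F)$ be such that $\psi$ and $\psi^{-1}$ are rotationless, and let $\mu$ be a current with $\psi\mu=\mu$. Then $\mu$ is concentrated on the union of the sets $\partial^2\Fix(\Psi)$, where $\Psi$ ranges over the representatives of $\psi$.
\end{prop}

\begin{proof}
\noindent\textit{Step 1.} Let $H_r$ be an EG stratum. Almost no line is weakly attracted to $\Lambda_r$ under $\psi$, or to $\Lambda_r^-$ under $\psi^{-1}$.

\smallskip
By symmetry, it suffices to consider $\Lambda_r$. Let $E$ be an edge of $H_r$. Choose $j$ such that $f^j_\#(E)$ crosses $E^{\pm1}$ at least four times, and a tile $\alpha=f^m_\#(E)$ with $|\alpha|\geq C(f^j)$. Then $f^j_\#(\alpha)$ contains four disjoint copies of $\alpha^{\pm1}$. By bounded cancellation, the two middle ones survive in the image of any circuit which contains $\alpha$.

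Hence $f^j_\#$ at least doubles the maximal number of disjoint copies of $\alpha^{\pm1}$ in a circuit. For a long circuit $\gamma$, this number lies between $\eta_\gamma(\alpha)/(2|\alpha|)$ and $\eta_\gamma(\alpha)$. By density, for every $n$,
\[\mu(\alpha)=(\psi^{jn}\mu)(\alpha)\geq \frac{2^n}{2|\alpha|}\,\mu(\alpha).\]
So $\mu(\alpha)=0$. A weakly attracted line has an iterate which contains $\alpha^{\pm1}$. As $\mu$ is invariant, such lines form a null set.

\medskip
\noindent\textit{Step 2.} Almost every line of height $r$ has a canonical decomposition into finite paths, called its \emph{pieces}, whose endpoints are vertices fixed by $f$. The map $f_\#$ sends the pieces of a line to the pieces of its image.

\smallskip
If $H_r$ is an NEG edge $E$, we cut the line at the origin of $E$ each time it crosses $E^{\pm1}$. The assertion then follows from~\cite[Lemma~4.1.4]{BFH00}.

If $H_r$ is EG, we use Step~1 and Theorem~\ref{thm:wat}. The pieces are the copies of $\rho^{\pm1}$ and the maximal paths in $G_{r-1}$ between them. The map $f_\#$ fixes $\rho$. It sends each of the other pieces to a path in $G_{r-1}$ with the same endpoints, and this path is nontrivial since $f$ is a homotopy equivalence. No cancellation occurs, because $\rho$ begins and ends with edges of $H_r$.

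In both cases, the pieces are finite by recurrence.

\medskip
\noindent\textit{Step 3.} Almost every line of height $r$ is a concatenation of Nielsen paths.

\smallskip
For a path $\sigma$ whose endpoints are fixed by $f$, let $w(\sigma)$ be the $\mu_r$-measure of the set of lines which have a given lift of $\sigma$ as a piece. Lifts which start with the same oriented edge give disjoint sets of lines, so that
\[\sum_\sigma w(\sigma)\leq2|\mu|<\infty.\]
By Step~2 and the invariance of $\mu_r$, we have $w(f_\#\sigma)\geq w(\sigma)$. Thus, if $w(\sigma)>0$, the forward orbit of $\sigma$ is finite. The map $f_\#$ is injective on paths with fixed endpoints, so $\sigma$ is periodic. In a CT, periodic Nielsen paths have period one~\cite[Lemma~4.13]{FH11}, so $f_\#(\sigma)=\sigma$. As there are countably many paths, the assertion follows.

\medskip
We can now conclude. Consider a line of $\widetilde G$ as in Step~3. Some lift $\widetilde f$ of $f$ fixes the endpoints of all its pieces. Let $\Psi$ be the corresponding automorphism. If two fixed vertices of $\widetilde f$ differ by an element of $F$, this element lies in $\Fix(\Psi)$. So the fixed vertices form finitely many $\Fix(\Psi)$-orbits, and both ends of the line belong to $\partial\Fix(\Psi)$.
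\end{proof}

\subsection{Proof of Theorem~\ref{thm:curr}}

Suppose first that $\lambda>1$, and let $r$ be such that $\mu_r\neq0$. By Lemma~\ref{lem:eigen}, $\mu_r$ is concentrated on the dense leaves of $\Lambda_r$. By Theorem~\ref{thm:known}(4), so is $\phi\mu_r$. Hence $\phi\mu_r$ is concentrated on lines of height $r$, and it is multiplied by $\lambda$ under $\psi$. The uniqueness in Lemma~\ref{lem:eigen} gives $\phi\mu_r=\kappa\mu_r$ for some $\kappa>0$, and necessarily $\kappa^k=\lambda$. Summing over $r$ gives $\phi\mu=\lambda^{1/k}\mu$.

Suppose now that $\lambda=1$. By Proposition~\ref{prop:carried}, the currents $\mu$ and $\phi\mu$ are both concentrated on the countable union of the sets $\partial^2\Fix(\Psi)$. Let $\Psi$ represent $\psi$. By Theorem~\ref{thm:known}(2), some representative $\Phi$ of $\phi$ fixes $\Fix(\Psi)$ elementwise, and hence fixes its boundary pointwise. For every Borel subset $A$ of $\partial^2\Fix(\Psi)$, we get $(\phi\mu)(A)=\mu(\Phi^{-1}A)=\mu(A)$. Therefore $\phi\mu=\mu$. \qed

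\section{Finite orbits and limits of aperiodicity}\label{sec:end}

\begin{proof}[Proof of Corollary~\ref{coro:orbits}]
A point of a finite $H$-orbit is periodic under every element of $H$. By Theorems~\ref{thm:trees} and~\ref{thm:currents}, it is fixed by $H\cap\IA$, whose index in $H$ is at most $|\GL_N(\ZZ/3\ZZ)|$. This proves Assertion~(1) and the first part of Assertion~(2). If $\theta$ commensurates $H\subseteq\IA$, then $H$, $H\cap\theta H\theta^{-1}$ and $\theta H\theta^{-1}$ have the same fixed set, so $\theta$ preserves it.
\end{proof}

We end with two actions, close to the previous ones, for which no finite index subgroup is aperiodic.

\begin{prop}\label{prop:sharp}
Let $H$ be a finite index subgroup of $\Out(F_N)$.
\begin{enumerate}
\item Some element of $H$ has a periodic small simplicial tree which is not projectively fixed.
\item Some automorphism whose outer class lies in $H$ has a point of period $2$ in $\partial F_N$.
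\end{enumerate}
\end{prop}

\begin{proof}
Let $a,b,c_3,\dots,c_N$ be a basis. Let $\tau$ and $\tau'$ be the Nielsen automorphisms $b\mapsto ba$ and $a\mapsto ab$. Choose $m\geq3$ such that the classes of $\tau^m$ and $\tau'^m$ lie in $H$.

Let $p>m$ and consider the Bass--Serre tree of
\[F_N=\langle a\rangle*_{\langle a^p\rangle}\langle a^p,b,c_3,\dots,c_N\rangle.\]
It is fixed by $\tau^p$, so it is periodic under $\tau^m$. But $b$ is elliptic in this tree, while $\tau^m(b)=ba^m$ is not. This proves Assertion~(1).

Identify $\langle a,b\rangle$ with the fundamental group of the punctured torus $(\RR^2/\ZZ^2)\setminus\{0\}$. The outer class of $\tau^m\tau'^{-m}$ on this group is induced by a matrix $A\in\mathrm{SL}_2(\ZZ)$ of trace $2-m^2$. This matrix is hyperbolic with negative eigenvalues, and it has $m^2$ fixed points on the torus. Let $x\neq0$ be one of them. The unstable line through $x$ avoids the puncture, because $x$ is rational and the slope is irrational. A lift of this line to the universal cover has two distinct ends in $\partial\langle a,b\rangle$, and a lift of $A$ exchanges them. This lift corresponds to the composition of $\tau^m\tau'^{-m}$ with conjugation by an element of $\langle a,b\rangle$. Viewed as an automorphism of $F_N$, it satisfies Assertion~(2).
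\end{proof}

\end{document}
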